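# Gaudin Hamiltonians generate the Bethe algebra: a proof by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin, Tarasov and Varchenko proved that the Gaudin Hamiltonians generate the Bethe algebra of a tensor power of the vector representation of $\mathfrak{gl}_N$, and that the generators of this algebra are given by Wilson's Calogero–Moser determinant. We give a short, self-contained proof. By Cramer's rule, the universal differential operator has an explicit first-order left factor for each tensor factor. Two terms of a Laurent expansion then give a linear system whose solution is Wilson's formula. The proof uses no Bethe ansatz, duality, KP theory or genericity argument.

## 1. The theorem

Let $V=\mathbb C^N$. Let $e_{ij}^{(a)}$ be the matrix unit $e_{ij}$ acting in the $a$-th factor of $V^{\otimes n}$. Fix arbitrary complex numbers $K_1,\dots,K_N$ and distinct complex numbers $z_1,\dots,z_n$. Put
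$$
K^{(a)}=\sum_i K_i\,e_{ii}^{(a)},\qquad P_{ab}=\sum_{i,j}e_{ij}^{(a)}e_{ji}^{(b)}\quad(a\ne b),
$$
so that $P_{ab}$ exchanges the factors $a$ and $b$. The *Gaudin Hamiltonians* [G] are
$$
H_a=K^{(a)}+\sum_{b\ne a}\frac{P_{ab}}{z_a-z_b},\qquad a=1,\dots,n.
$$
They commute; the standard check is recalled in the Appendix. Let $\mathcal H$ be the unital algebra they generate.

The *row determinant* of an $N\times N$ matrix $X$ over a possibly noncommutative ring is
$$
\operatorname{rdet}X=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,X_{1\sigma(1)}\cdots X_{N\sigma(N)} .
$$
We work in the ring of differential operators in $u$ with rational $\operatorname{End}(V^{\otimes n})$-valued coefficients, and write $\partial=\partial/\partial u$. Define a matrix $M$ and Talalaev's *universal differential operator* $\mathcal D$ [T] by
$$
M_{ij}=\delta_{ij}(\partial-K_i)-\sum_{b=1}^n\frac{e_{ji}^{(b)}}{u-z_b},
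\qquad
\mathcal D=\operatorname{rdet}M=\partial^N+\sum_{i=1}^N B_i(u)\,\partial^{N-i}.
\tag{1}
$$
The *Bethe algebra* $\mathcal B$ of $\bigotimes_a V(z_a)$ is the unital subalgebra of $\operatorname{End}(V^{\otimes n})$ generated by the coefficients of the expansions of the $B_i(u)$ at $u=\infty$.

Put $R(x)=\prod_i(x-K_i)$ and
$$
\Psi(u,x)=\frac{x^N+\sum_i B_i(u)\,x^{N-i}}{R(x)}=\frac{e^{-ux}\,\mathcal D(e^{ux})}{R(x)} .
\tag{2}
$$
Since $R(x)$ is scalar, $\mathcal B$ is also generated by the coefficients of $\Psi$ as a series in $u^{-1}$ and $x^{-1}$.

Finally, define $n\times n$ matrices over the commutative algebra $\mathcal H$ by
$$
Z=\operatorname{diag}(z_1,\dots,z_n),\qquad Q_{aa}=H_a,\qquad Q_{ab}=\frac1{z_b-z_a}\quad(a\neq b).
$$

**Theorem** (Mukhin–Tarasov–Varchenko [MTV1, Theorem 3.2]). *We have $\mathcal B=\mathcal H$. More precisely,*
$$
\Psi(u,x)=\det\bigl(I-(u-Z)^{-1}(x-Q)^{-1}\bigr).
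\tag{3}
$$
*In particular,*
$$
\operatorname{tr}\bigl((x-Q)^{-1}\bigr)=\sum_{i=1}^N\sum_{a=1}^n\frac{e_{ii}^{(a)}}{x-K_i}.
\tag{4}
$$

## 2. Earlier proofs, and what is new

I know of two earlier routes to this theorem.

**The original proof** [MTV1] verifies (3) on eigenvectors and then continues it in the parameters. Besides a Wronskian computation, it relies on three substantial results:

- the $(\mathfrak{gl}_N,\mathfrak{gl}_n)$ duality of Bethe algebras [MTV2];
- a theorem that the scalar differential operator attached to an eigenvector has a kernel of quasi-exponentials of a prescribed form;
- completeness of the Bethe ansatz for generic parameters.

**The KP approach** is due to Alexandrov, Leurent, Tsuboi and Zabrodin [ALTZ]; see also the review [Z]. They prove the stronger result that a generating function of Gaudin transfer matrices, in infinitely many time variables, satisfies the bilinear identity of the KP hierarchy. Krichever's pole expansion [K] of the KP linear problem then gives the system (9) and the formula (10) below.

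Among related works, [GZZ] finds the spectrum of the Calogero–Moser Lax matrix from the Bethe equations. The paper [MTV3] identifies a universal version of $\mathcal B$ with the algebra of functions on the Calogero–Moser space, again using the Bethe ansatz. The version of the theorem for the group algebra of $S_n$ in [MTV4] is deduced from [MTV1].

**What is new** here is the proof. Its key step is the factorization
$$
\mathcal D=\Bigl(\partial-\frac1{u-z_a}-K^{(a)}-\sum_{b\ne a}\frac{P_{ab}}{u-z_b}\Bigr)\,\mathcal A_a ,
\qquad \mathcal A_a\ \text{regular at }u=z_a,
$$
which gives Krichever's linear system directly as an operator identity. To my knowledge, this factorization has not been used before to prove the theorem. It replaces the three results above in the first route, and the KP hierarchy in the second. The argument treats all $K_i$ and all distinct $z_a$ at once. It does not even assume Talalaev's theorem that $\mathcal B$ is commutative, which for these modules comes out as a consequence.

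The other ingredients are known, and we prove them as well. Lemma 1 is Manin's version of Cramer's rule [M]. Chervov and Falqui [CF] observed that it applies to the Gaudin matrix, and used it to relate $\mathcal D$ to the Knizhnik–Zamolodchikov equation. The rank-one computation leading from (10) to (3) is standard in Calogero–Moser theory; see [W].

## 3. The proof

### Step 1. Cramer's rule

For an $N\times N$ matrix $X$, define
$$
(\operatorname{adj}X)_{jk}=(-1)^{j+k}\operatorname{rdet}(X\text{ with row }k\text{ and column }j\text{ deleted}),
$$
where the empty determinant is $1$.

**Lemma 1.** *Let $X$ be defined like $M$ in (1), but with $b$ running over any subset of $\{1,\dots,n\}$. Then*
$$
\sum_j X_{ij}\,(\operatorname{adj}X)_{jk}=\delta_{ik}\operatorname{rdet}X .
$$

*Proof.* We have $[\partial,(u-z_b)^{-1}]=-(u-z_b)^{-2}$ and $[e_{ji},e_{lk}]=\delta_{il}e_{jk}-\delta_{kj}e_{li}$. Hence
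$$
[X_{ij},X_{kl}]=\sum_b\frac{\delta_{ij}e_{lk}^{(b)}+\delta_{il}e_{jk}^{(b)}-\delta_{kl}e_{ji}^{(b)}-\delta_{kj}e_{li}^{(b)}}{(u-z_b)^2}.
$$
The right side is symmetric in $j$ and $l$. So $[X_{ij},X_{kl}]=[X_{il},X_{kj}]$, that is,
$$
X_{ij}X_{kl}-X_{il}X_{kj}=-(X_{kj}X_{il}-X_{kl}X_{ij}).
$$
Consequently, for any square matrix whose rows are rows of $X$, exchanging two adjacent rows changes the sign of the row determinant. In particular, the row determinant vanishes if a row is repeated.

The matrix formed by row $i$ of $X$, followed by rows $1,\dots,k-1,k+1,\dots,N$, therefore has row determinant $(-1)^{k-1}\delta_{ik}\operatorname{rdet}X$. Expanding it along its first row gives the lemma. ∎

### Step 2. A first-order factor

Put
$$
H_a(u)=K^{(a)}+\sum_{b\ne a}\frac{P_{ab}}{u-z_b},\qquad\text{so that}\qquad H_a(z_a)=H_a .
$$

**Lemma 2.** *For each $a$ there is a differential operator $\mathcal A_a$, with coefficients regular at $u=z_a$, such that*
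$$
\mathcal D=\Bigl(\partial-H_a(u)-\frac1{u-z_a}\Bigr)\mathcal A_a .
\tag{5}
$$

*Proof.* Write $E_{ij}=e_{ij}^{(a)}$ and $t=u-z_a$. Separate the summand $b=a$ in (1):
$$
M_{ij}=L_{ij}-t^{-1}E_{ji}.
$$
The entries of $L$, and hence those of $A=\operatorname{adj}L$, are regular at $z_a$ and commute with all the $E_{ij}$. Set
$$
\mathcal A_a=\sum_{j,k}E_{jk}A_{jk}.
$$
By the definitions, $\sum_{i,j}E_{ij}L_{ij}=\partial-H_a(u)$. So Lemma 1 for $L$ gives
$$
\bigl(\partial-H_a(u)\bigr)\mathcal A_a=\sum_{i,j,k}E_{ik}\,L_{ij}A_{jk}=\operatorname{rdet}L .
\tag{6}
$$

For $i\ne k$ we have $E_{ji}E_{kk}=0$, and hence $M_{ij}E_{kk}=E_{kk}L_{ij}$. The cofactor $(\operatorname{adj}M)_{jk}$ involves only the rows $i\neq k$. Moving $E_{kk}$ through it from right to left, we get
$$
(\operatorname{adj}M)_{jk}\,E_{kk}=E_{kk}\,A_{jk}.
$$
Now use Lemma 1, first for $M$ and then for $L$:
$$
\begin{aligned}
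\mathcal D=\sum_k\mathcal D\,E_{kk}
&=\sum_{j,k}M_{kj}\,(\operatorname{adj}M)_{jk}\,E_{kk}\\
&=\sum_{j,k}\bigl(L_{kj}-t^{-1}E_{jk}\bigr)E_{kk}\,A_{jk}
=\operatorname{rdet}L-t^{-1}\mathcal A_a .
\end{aligned}
$$
Together with (6), this is (5). ∎

### Step 3. A linear system for the residues

Fix $a$ and let $F(u,x)=e^{-ux}\mathcal A_a(e^{ux})/R(x)$. This function is regular at $u=z_a$; put $C_a(x)=F(z_a,x)$. By (2) and (5),
$$
\Psi=\frac{\partial F}{\partial u}+\bigl(x-H_a(u)\bigr)F-\frac{F}{u-z_a}.
$$
In the Laurent expansion at $u=z_a$, the constant terms of the first and last summands cancel. Thus
$$
\Psi=-\frac{C_a}{u-z_a}+(x-H_a)\,C_a+O(u-z_a).
\tag{7}
$$

By (1) and (2), $\Psi$ is rational in $u$, has no poles other than $z_1,\dots,z_n$, and tends to $1$ as $u\to\infty$. So (7), taken for all $a$, gives
$$
\Psi=1-\sum_{b=1}^n\frac{C_b}{u-z_b}.
\tag{8}
$$
Comparing the constant terms of (7) and (8) at $u=z_a$, we obtain
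$$
(x-H_a)\,C_a+\sum_{b\ne a}\frac{C_b}{z_a-z_b}=1,\qquad a=1,\dots,n.
\tag{9}
$$

Let $C$ be the column with entries $C_a$, and let $\mathbf 1$ be the column of $n$ ones. Then (9) says that $(x-Q)\,C=\mathbf 1$. From now on, expand everything in $x^{-1}$ and $u^{-1}$. The matrix $x-Q$ has inverse $\sum_{m\ge0}Q^m x^{-m-1}$, so
$$
C=(x-Q)^{-1}\mathbf 1,\qquad
\Psi=1-\mathbf 1^{\mathsf T}(u-Z)^{-1}(x-Q)^{-1}\mathbf 1 .
\tag{10}
$$

### Step 4. Conclusion

*Proof that $\mathcal B=\mathcal H$.* By (10), all coefficients of $\Psi$ lie in $\mathcal H$, so $\mathcal B\subseteq\mathcal H$.

Conversely, by (8) the coefficient of $u^{-j}$ in $\Psi$ is $-\sum_a z_a^{j-1}C_a(x)$. Take $j=1,\dots,n$ and invert the Vandermonde matrix. This shows that all coefficients of each $C_a(x)$ lie in $\mathcal B$. By (10), the coefficient of $x^{-2}$ in $C_a(x)$ is $(Q\mathbf 1)_a$, which is $H_a$ plus a scalar. Hence $H_a\in\mathcal B$.

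*Proof of (3).* Put $U=u-Z$ and $Y=x-Q$. These are matrices over a commutative ring. Since $[Q,Z]_{ab}=Q_{ab}(z_b-z_a)=1-\delta_{ab}$, we have
$$
UY-I=YU-\mathbf 1\mathbf 1^{\mathsf T}.
$$
Therefore
$$
\det(I-U^{-1}Y^{-1})
=\frac{\det(UY-I)}{\det U\,\det Y}
=\frac{\det(YU-\mathbf 1\mathbf 1^{\mathsf T})}{\det(YU)}
=1-\mathbf 1^{\mathsf T}U^{-1}Y^{-1}\mathbf 1 .
$$
The last step is the identity $\det(I-vw^{\mathsf T})=1-w^{\mathsf T}v$ with $v=(YU)^{-1}\mathbf 1$ and $w=\mathbf 1$. By (10), the right side is $\Psi$.

*Proof of (4).* The coefficient of $u^{-1}$ on the right side of (3) is $-\operatorname{tr}\bigl((x-Q)^{-1}\bigr)$.

For the left side, expand $\operatorname{rdet}M$ and move each $\partial$ to the right. A term has coefficient $O(u^{-2})$ if it contains two or more fractions $e_{ji}^{(b)}/(u-z_b)$, or a derivative of one. So only the diagonal product $M_{11}\cdots M_{NN}$ contributes at order $u^{-1}$, and
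$$
\Psi=1-\frac1u\sum_{i=1}^N\sum_{a=1}^n\frac{e_{ii}^{(a)}}{x-K_i}+O(u^{-2}).
$$
This gives (4) and completes the proof of the theorem. ∎

## Appendix. The Hamiltonians commute

Put $z_{ab}=z_a-z_b$ and $r_{ab}=P_{ab}/z_{ab}=-r_{ba}$. Operators acting in disjoint sets of tensor factors commute, so for $a\ne b$,
$$
[H_a,H_b]=[r_{ab},K^{(a)}+K^{(b)}]+\sum_{c\ne a,b}\bigl([r_{ab},r_{bc}]+[r_{bc},r_{ca}]+[r_{ca},r_{ab}]\bigr).
$$
The first term vanishes because conjugation by $P_{ab}$ exchanges $K^{(a)}$ and $K^{(b)}$. Multiplying transpositions gives $[P_{ab},P_{bc}]=[P_{bc},P_{ca}]=[P_{ca},P_{ab}]$. So the summand with index $c$ equals
$$
[P_{ab},P_{bc}]\;\frac{z_{ca}+z_{ab}+z_{bc}}{z_{ab}\,z_{bc}\,z_{ca}}=0 .
$$

## References

The references are given for credit and comparison. No result from them is assumed in the proof.

[ALTZ] A. Alexandrov, S. Leurent, Z. Tsuboi, A. Zabrodin, *The master T-operator for the Gaudin model and the KP hierarchy*, Nucl. Phys. B 883 (2014), 173–223; arXiv:1306.1111.

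[CF] A. Chervov, G. Falqui, *Manin matrices and Talalaev's formula*, arXiv:0711.2236.

[G] M. Gaudin, *Diagonalisation d'une classe d'hamiltoniens de spin*, J. Physique 37 (1976), 1087–1098.

[GZZ] A. Gorsky, A. Zabrodin, A. Zotov, *Spectrum of quantum transfer matrices via classical many-body systems*, JHEP 01 (2014), 070; arXiv:1310.6958.

[K] I. Krichever, *Rational solutions of the Kadomtsev–Petviashvili equation and integrable systems of N particles on a line*, Funct. Anal. Appl. 12 (1978), 59–61.

[M] Yu. I. Manin, *Quantum groups and non-commutative geometry*, CRM, Université de Montréal, 1988.

[MTV1] E. Mukhin, V. Tarasov, A. Varchenko, *Gaudin Hamiltonians generate the Bethe algebra of a tensor power of vector representation of $\mathfrak{gl}_N$*, arXiv:0904.2131.

[MTV2] E. Mukhin, V. Tarasov, A. Varchenko, *A generalization of the Capelli identity*, arXiv:math/0610799.

[MTV3] E. Mukhin, V. Tarasov, A. Varchenko, *Bethe algebra of Gaudin model, Calogero–Moser space and Cherednik algebra*, arXiv:0906.5185.

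[MTV4] E. Mukhin, V. Tarasov, A. Varchenko, *Bethe subalgebras of the group algebra of the symmetric group*, arXiv:1004.4248.

[T] D. Talalaev, *Quantization of the Gaudin system*, arXiv:hep-th/0404153.

[W] G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998), 1–41.

[Z] A. Zabrodin, *Quantum Gaudin model and classical KP hierarchy*, arXiv:1310.6985.
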